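# Świrszcz theorems for the capacity monad and its submonads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nykyforchyn and Repovš described the algebras of the capacity monad by axioms and asked whether they all embed in weighted cubes. We prove that they do. More generally, we describe and embed the algebras of every surjection-preserving submonad of a lattice-valued capacity monad that contains, on some finite set, a two-valued capacity that is neither a possibility nor a necessity capacity. We classify those that contain the superextension monad, and in the real-valued case we determine exactly when weights are needed. For the possibility monad of a continuous t-norm, we show that all algebras embed in cubes if and only if the t-norm is Archimedean. We also show that the algebras of the idempotent measure monad are exactly the compact max-plus convex sets. The last two results solve two problems of Radul.

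## 1. Introduction

### 1.1. Previous results

Świrszcz [Sw] proved that the algebras of the probability measure monad on compacta are exactly the compact convex subsets of powers of $\mathbb R$.

Nykyforchyn and Repovš [NR1] proved that the algebras of the capacity monad $M$ of [NZ] are the $(\max,\min)$-idempotent biconvex compacta. They also proved that the algebras of the possibility submonad $M_\cup$ are the $(\max,\min)$-idempotent convex compacta. The strongest results of this kind that I know are in their later paper [NR2]. It extends both theorems to capacities with values in a completely distributive lattice, and the second theorem to other multiplications, including continuous t-norms. Algebras were also known for the hyperspace, superextension and inclusion hyperspace monads, by work of Wyler, Zarichnyi and Radul respectively; see the introduction of [NR1].

The descriptions in [NR1, NR2] use axioms or abstract semimodules. The following questions ask for concrete representations like Świrszcz's. To my knowledge they have remained open. Write $I=[0,1]$.

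* **Q1** [NR1, Question 3.5]. Does every biconvex compactum embed biaffinely in a cube $I^J$, where scalars act on the $j$-th coordinate through a nondecreasing surjection $\varphi_j:I\to I$?
* **Q2** [R2, Problem 1]. For a continuous t-norm $*$, is every algebra of the associated possibility monad isomorphic to a compact max-$*$ convex subset of a cube?
* **Q3** [R3, Problem 1]; see also [Z, Question 7.6]. Is every algebra of the idempotent probability measure monad isomorphic to a compact max-plus convex subset of some $\mathbb R^J$?

### 1.2. Setting

Let $L$ be a completely distributive lattice with $0\ne1$, equipped with its interval topology. A *character* of such a lattice is a continuous lattice homomorphism to $I$ that preserves $0$ and $1$.

An *$L$-valued capacity* on a compactum $X$ is a monotone map $c$ from the closed subsets of $X$ to $L$ such that $c(\varnothing)=0$, $c(X)=1$, and $c(F)$ is the infimum of $c$ over the closed neighbourhoods of $F$. For open $U$ put $c(U)=\sup\{c(F):F\subset U\text{ closed}\}$.

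These capacities form a compactum $M_LX$. A subbase consists of the sets $\{c:c(F)\not\ge\alpha\}$ and $\{c:c(U)\not\le\alpha\}$, with $F$ closed, $U$ open and $\alpha\in L$. The monad $M_L$ [N1, NR2] has unit $x\mapsto\delta_x$, and
$$M_Lf(c)(F)=c(f^{-1}F),\qquad \mu(\mathcal C)(F)=\sup_{\alpha\in L}\bigl(\alpha\wedge\mathcal C\{c:c(F)\ge\alpha\}\bigr).\tag{1}$$
Thus $M=M_I$. A *possibility* capacity sends finite unions to joins. A *necessity* capacity sends finite intersections to meets.

**Convention.** For a *submonad* $T\subset M_L$ we require that each $TX$ be closed in $M_LX$ and that $T$ preserve surjections. This holds for $M_L$ and $M_\cup$, since $F\mapsto c(f(F))$ lifts $c$ along a surjection $f$.

We identify $n$ with $\{1,\dots,n\}$. Call $T$ **ample** if some $T(n)$ contains a $\{0,1\}$-valued capacity that is neither a possibility nor a necessity capacity. Examples are $M_L$, the inclusion hyperspace monad, the superextension monad, and the monads of $k$-linked inclusion hyperspaces.

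Each $c\in T(n)$ defines an operation on $L$:
$$\hat c(z_1,\dots,z_n)=\bigvee_{\varnothing\ne A\subset n}\Bigl(c(A)\wedge\bigwedge_{i\in A}z_i\Bigr).$$
For $d=(d_1,\dots,d_n)\in T(k)^n$, regarded as a map $n\to T(k)$, put $c[d_1,\dots,d_n]=\mu(Td(c))$. Formula (1) gives
$$c[d_1,\dots,d_n](B)=\hat c(d_1(B),\dots,d_n(B)).\tag{2}$$

A **$T$-convex compactum** is a compactum $X$ with continuous maps $T(n)\times X^n\to X$, $(c,x)\mapsto c(x)$, satisfying the two conditions below. A subset is called *convex* if it is closed under these operations, and a map is called *affine* if it preserves them.

* **(C1)** $\delta_i(x)=x_i$, and $c[d_1,\dots,d_n](x)=c(d_1(x),\dots,d_n(x))$.
* **(C2)** The diagonal of $X\times X$ has a base of convex neighbourhoods.

For ample $T$, the set $K$ of all values of its capacities is a closed sublattice of $L$ (Lemma 1). For a character $\theta$ of $K$, the *weighted interval* $I_\theta$ is $I$ with the operations
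$$c^\theta(z_1,\dots,z_n)=\max_{\varnothing\ne A\subset n}\min\Bigl(\theta(c(A)),\ \min_{i\in A}z_i\Bigr).$$
A *weighted cube* is a product of weighted intervals. For $c\in MX$ and continuous $g:X\to I$, the Sugeno integral is
$$S_c(g)=\max_{t\in I}\min(t,c\{g\ge t\}).$$

### 1.3. New results

**Theorem A.** *Let $T$ be an ample submonad of $M_L$.*

1. *The category of $T$-algebras is isomorphic to the category of $T$-convex compacta and continuous affine maps.*
2. *Up to isomorphism, the $T$-algebras are exactly the closed convex subsets $X$ of weighted cubes $\prod_{j\in J}I_{\theta_j}$, with structure map*
$$\xi(c)_j=S_{\theta_j\circ c}(\mathrm{pr}_j|_X).$$
*One can take $|J|\le\max(w(X),\aleph_0)$, where $w$ denotes topological weight.*

*In particular, the answer to Q1 is yes.*

Let $m(x,y,z)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$ be the median. We also write $m$ for the corresponding two-valued capacity on three points. Identify $d\in M_L(2)$ with the pair $(d\{1\},d\{2\})\in L^2$.

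**Theorem B.** *The map $T\mapsto T(2)$ is a bijection from the submonads of $M_L$ containing $m$ onto the closed sublattices $D\subset L\times L^{\rm op}$ that contain $(1,0)$ and are invariant under interchange of coordinates. The submonad $T_D$ corresponding to $D$ satisfies*
$$T_D(n)=\{c:\ (c(A),c(n\setminus A))\in D\text{ for all }A\subset n\}.\tag{3}$$
*All its operations are composites of $m$ and its binary operations.*

For example, $D=L^2$ gives $M_L$, and $D=\{(1,0),(0,1)\}$ gives the superextension monad. For $L=I$, the set $D=\{(t,1-t):t\in I\}$ gives a monad of self-dual capacities. Already for $L=I$, Theorem A therefore applies to continuum many submonads.

Call a $T$-algebra a *cogenerator* if every $T$-algebra embeds in a power of it.

**Theorem C.** *Let $T\subset M$ be ample, with set of values $K\subset I$.*

1. *If $K$ is countable, the unweighted interval, given by the inclusion $K\to I$, is a cogenerator.*
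2. *If $K$ is uncountable, the least topological weight of a cogenerator is $2^{\aleph_0}$.*

Thus no fixed family of fewer than continuum many maps $\varphi$ suffices in Q1.

For a continuous t-norm $*$, let $U_*$ be the possibility monad with multiplication defined by $*$ [NR2]. It is isomorphic to the monad of $*$-measures [R2], and $U_{\min}=M_\cup$. A subset of $I^J$ is *max-$*$ convex* if it is closed under the coordinatewise operations $\max(x,\alpha*y)$. The t-norm is *Archimedean* if its only idempotents are $0$ and $1$.

Let $W$ be the space of continuous nondecreasing functions $u:I\to I$ with $u(0)=0$. Give it the uniform metric and the operations
$$(u\oplus\alpha v)(t)=\max(u(t),v(\alpha*t)),\qquad\alpha\in I.$$

**Theorem D.** *Let $*$ be a continuous t-norm.*

1. *Up to isomorphism, the $U_*$-algebras are exactly the compact convex subsets of powers of $W$.*
2. *Every $U_*$-algebra is isomorphic to a compact max-$*$ convex subset of a cube if and only if $*$ is Archimedean. Otherwise there is a metrizable counterexample generated by three points.*
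3. *For $*=\min$, this counterexample embeds in no weighted cube. Hence ampleness cannot be dropped from Theorem A(2).*
4. *Up to isomorphism, the algebras of the idempotent probability measure monad are exactly the compact max-plus convex subsets of powers of $\mathbb R$, with their idempotent barycentre maps.*

This settles Q2 for every continuous t-norm and answers Q3 affirmatively.

The proof of Theorem A retracts an algebra onto an interval that is a distributive lattice. This device comes from the theory of median algebras; see [V]. Lemma 5 is a continuous analogue of Jónsson's lemma [J], and the proof of Theorem B uses the interpolation argument of Baker and Pixley [BP].

## 2. Preliminaries

We use the following known facts.

**(F1)** (Raney, Strauss, Lawson; see [G, Chapters IV, VI, VII].) For a compact Hausdorff distributive topological lattice, the following are equivalent: it is completely distributive; every point has a neighbourhood base of sublattices; its characters separate points. Its topology is then the interval topology, and every completely distributive lattice arises in this way. Monotone nets converge to their suprema or infima. Consequently, closed sublattices containing $0,1$ are complete sublattices, and characters preserve all suprema and infima.

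**(F2)** [R1, N2]. The maps $c\mapsto S_c(g)$, for $g\in C(X,I)$, are continuous and separate the points of $MX$. Moreover,
$$S_{\delta_x}(g)=g(x),\qquad S_{Mf(c)}(g)=S_c(g\circ f),\qquad S_{\mu(\mathcal C)}(g)=S_{\mathcal C}(c\mapsto S_c(g)).$$
In particular, $c\mapsto S_c(\mathrm{id})$ makes $I$ an $M$-algebra.

**(F3)** (Post [P].) Suppose a clone of monotone Boolean functions contains a nonconstant function that is neither a conjunction nor a disjunction of variables. Then it contains one of
$$m(x,y,z),\qquad x\wedge(y\vee z),\qquad x\vee(y\wedge z).$$

We also need the dual normal form of $\hat c$, valid in any bounded distributive lattice:
$$\hat c(z_1,\dots,z_n)=\bigwedge_{\varnothing\ne A\subset n}\Bigl(c(n\setminus A)\vee\bigvee_{i\in A}z_i\Bigr).\tag{4}$$
If $z$ is the characteristic vector of $B$, both sides equal $c(B)$. The general case follows because homomorphisms onto $\{0,1\}$ separate the points of a distributive lattice.

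In Sections 2 and 3, $T$ is ample. By (2), the two-valued members of the sets $T(n)$ form a clone of monotone Boolean functions. By (F3), we may fix $\tau\in T(3)$ such that $\hat\tau$ is one of the three displayed polynomials.

Call the capacities $Tx(c)$, with $c\in T(n)$ and $x:n\to X$, *finitely supported*.

**Lemma 1.** *Finitely supported capacities are dense in $TX$. Moreover, $K=\{d\{1\}:d\in T(2)\}$, and this is a closed sublattice of $L$ containing $0,1$.*

*Proof.* Every compactum is a continuous image of a zero-dimensional compactum, and $T$ preserves surjections. So for the density statement and the description of $K$ we may assume that $X$ is zero-dimensional.

For a finite clopen partition $\mathcal U$ of $X$, let $r_{\mathcal U}:X\to X$ send each member to one of its points. For $c\in TX$, the capacity $Tr_{\mathcal U}(c)$ is finitely supported and agrees with $c$ on unions of members of $\mathcal U$. The value of $c$ on a closed set is the infimum of its values on clopen supersets. Its value on an open set is the supremum of its values on clopen subsets. Hence $Tr_{\mathcal U}(c)$ eventually lies in every subbasic neighbourhood of $c$.

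The set $K_0=\{d\{1\}:d\in T(2)\}$ is compact and contains the values of $c$ on clopen sets. It therefore contains their filtered infima, so $K=K_0$. By (2), $K$ is closed under $\hat\tau$. Both $\wedge$ and $\vee$ are obtained from $\hat\tau$ by substituting $0$ or $1$. ∎

**Lemma 2.** *For every character $\theta$ of $K$, the map $c\mapsto\theta c:=\theta\circ c$ is a morphism of monads $T\to M$.*

*Proof.* By (F1), $\theta c$ is a capacity. Naturality and preservation of the unit are clear. For $t\in I$, let $k_t$ be the least element of $K$ with $\theta(k_t)\ge t$, and let $k^t$ be the greatest with $\theta(k^t)\le t$. Then
$$(\theta c)(F)<t\iff c(F)\not\ge k_t,\qquad(\theta c)(U)>t\iff c(U)\not\le k^t.$$
This proves continuity.

Let $\mathcal C\in TTX$. In (1), replacing $\alpha$ by the least element of $K$ above it does not change the set $\{c\in TX:c(F)\ge\alpha\}$. So the supremum may be taken over $K$, and
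$$\theta(\mu(\mathcal C)(F))=\sup_{\alpha\in K}\min\bigl(\theta(\alpha),\theta\mathcal C\{c:c(F)\ge\alpha\}\bigr)=\sup_{t\in I}\min\bigl(t,\theta\mathcal C\{c:\theta c(F)\ge t\}\bigr).$$
For the last equality, take $t=\theta(\alpha)$ in one direction and $\alpha=k_t$ in the other. Thus multiplication is preserved. ∎

By Lemma 2 and (F2), the map $c\mapsto S_{\theta c}(\mathrm{id})$ makes $I_\theta$ a $T$-algebra. Also, the continuous maps $c\mapsto S_{\theta c}(g)$ separate the points of $TX$, so they determine its topology. On finitely supported capacities they are given by
$$S_{\theta\circ Tx(c)}(g)=c^\theta(g(x_1),\dots,g(x_n)).\tag{5}$$

**Lemma 3.** *Every $T$-algebra $(X,\xi)$ is a $T$-convex compactum under the operations $c(x)=\xi(Tx(c))$.*

*Proof.* Continuity follows from (5). Condition (C1) holds because $\xi\circ Tx:T(k)\to X$ is an algebra morphism sending $\delta_i$ to $x_i$.

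For a neighbourhood $E$ of the diagonal of $X^2$, let $P_E\subset(TX)^2$ be the closure of the set of pairs $(Tx(c),Ty(c))$ with all $(x_i,y_i)\in E$. Each $c^\theta$ is $1$-Lipschitz for the maximum norm, and each $g\in C(X,I)$ is uniformly continuous. By (5), $\bigcap_EP_E$ therefore lies in the diagonal of $(TX)^2$.

Let $U$ be an open neighbourhood of the diagonal of $X^2$. By compactness, $(\xi\times\xi)(P_E)\subset U$ for some $E$. The set of all pairs $(c(x),c(y))$ with $(x_i,y_i)\in E$ is convex by (C1). It contains $E$ and lies in $U$. This proves (C2). ∎

**Lemma 4 (two-valued test).** *Suppose an identity between terms in the operations of $T$ holds in $L$, with the operations $\hat c$, whenever the variables take values in $\{0,1\}$. Then it holds in every $T$-convex compactum.*

*Proof.* By (C1), a term in $k$ variables reduces to a single operation $e\in T(k)$ that depends only on the term. By (2) and induction on the term, $e(B)$ is the value of the term in $L$ at the characteristic vector of $B$. So both sides of the identity reduce to the same $e$. ∎

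In particular, all operations are idempotent: $c(x,\dots,x)=x$.

**Lemma 5.** *Let $K_1,K_2$ be completely distributive lattices, $D\subset K_1\times K_2$ a closed sublattice, and $\vartheta$ a character of $D$. There is a character $s$ of $I$ such that $s\vartheta$ is constant on the fibres of one of the projections $\pi_1,\pi_2$.*

*Proof.* If $\vartheta$ is constant on the fibres of $\pi_1$, take $s=\mathrm{id}$. Otherwise choose $d,e\in D$ with $\pi_1d=\pi_1e$ and $\vartheta(d)<\vartheta(e)$. Let $s$ be $0$ up to $\vartheta(d)$, be $1$ from $\vartheta(e)$ on, and be linear in between.

Suppose $\pi_2d'=\pi_2e'$ and $s\vartheta(d')<s\vartheta(e')$. Checking each coordinate gives $e\wedge e'\le d\vee d'$. Apply $s\vartheta$, using $s\vartheta(e)=1$ and $s\vartheta(d)=0$. We obtain $s\vartheta(e')\le s\vartheta(d')$, a contradiction. ∎

## 3. Proof of Theorem A

**Proposition 6.** *Any two distinct points $a,b$ of a $T$-convex compactum $X$ are separated by a continuous affine map $X\to I_\theta$, for some character $\theta$ of $K$.*

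*Proof.* **Step 1: retraction onto a lattice.** Define points $u,v$, a map $r$, and operations $\sqcap,\sqcup$ by the following terms.

| $\hat\tau$ | $u$ | $v$ | $r(x)$ | $x\sqcap y$ | $x\sqcup y$ |
|---|---|---|---|---|---|
| $m$ | $b$ | $a$ | $\tau(u,v,x)$ | $\tau(u,x,y)$ | $\tau(v,x,y)$ |
| $x\wedge(y\vee z)$ | $\tau(a,b,b)$ | $a$ | $\tau(v,u,x)$ | $\tau(x,y,y)$ | $\tau(v,x,y)$ |
| $x\vee(y\wedge z)$ | $b$ | $\tau(a,b,b)$ | $\tau(u,v,x)$ | $\tau(u,x,y)$ | $\tau(x,y,y)$ |

In the last two rows $\tau(a,b,b)=\tau(b,a,a)$ by Lemma 4. So, interchanging $a$ and $b$ if necessary, we may assume $u\ne v$.

To apply Lemma 4, regard $a,b$ as variables and give them values in $\{0,1\}\subset L$. Inspection of the table shows that one of three situations occurs in $L$.

* (i) $u=v$, and $r$ is constant with this value.
* (ii) $u=b=0$, $v=a=1$, $r=\mathrm{id}$, $\sqcap=\wedge$ and $\sqcup=\vee$.
* (iii) $u=b=1$, $v=a=0$, $r=\mathrm{id}$, $\sqcap=\vee$ and $\sqcup=\wedge$. This occurs only if $\tau=m$.

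In situation (i), every term built from $u$, $v$ and values of $r$ equals $u$, by idempotence. Lemma 4 now gives the following identities in $X$:
$$r(a)=v,\qquad r(b)=u,\qquad r(c(x_1,\dots,x_n))=c(r(x_1),\dots,r(x_n)).\tag{6}$$
Hence $Y=r(X)$ is compact and convex, and contains $u,v$. The axioms of a distributive lattice with bottom $u$ and top $v$, written for $r(x),r(y),r(z)$, hold in each of (i)–(iii). So $(Y,\sqcap,\sqcup)$ is such a lattice.

Let $E$ be a convex neighbourhood of the diagonal and let $y\in Y$. Since $(u,u),(v,v)\in E$, the neighbourhood $\{x\in Y:(x,y)\in E\}$ of $y$ is a sublattice. By (C2) and (F1), $Y$ has a character $f$.

**Step 2: the operations on $Y$ are lattice polynomials.** Put $D=T(2)\subset K^2$. This set is invariant under interchange of coordinates, and both projections map it onto $K$. Define the continuous map
$$P:D\to Y,\qquad P(d)=d(v,u).$$
For $c\in T(n)$ and $A\subset n$, the pair $c_A=(c(A),c(n\setminus A))$ belongs to $D$, because it is the image of $c$ under a map $n\to2$. We claim that, for $y_i=r(x_i)$,
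$$c(y_1,\dots,y_n)=\bigvee_{\varnothing\ne A\subset n}\Bigl(P(c_A)\wedge\bigwedge_{i\in A}y_i\Bigr)\quad\text{in the lattice }Y.\tag{7}$$
Apply Lemma 4. In situation (i), both sides equal $u$. In (ii), $P(c_A)=c(A)$, and (7) is the definition of $\hat c$. In (iii), $P(c_A)=c(n\setminus A)$, and (7) is formula (4). This proves the claim.

**Step 3: the case $\tau\ne m$.** Only (i) and (ii) occur, and in (ii) we have $P(d)=\pi_1d$. Lemma 4 shows that $P(d)$ depends only on $\pi_1d$. Write $P=p\pi_1$. The same test shows that $p:K\to Y$ preserves meets, joins and bounds. It is continuous because $\pi_1:D\to K$ is a quotient map.

Thus $\theta=fp$ is a character of $K$. By (6) and (7), the map $fr:X\to I_\theta$ is affine. It sends $a$ to $1$ and $b$ to $0$.

**Step 4: the case $\tau=m$.** By (2), $m[\delta_1,d,e]$ and $m[\delta_2,d,e]$ are the join and meet of $d,e$ in $K\times K^{\rm op}$. So $D$ is a closed sublattice of $K\times K^{\rm op}$, with top $\delta_1$ and bottom $\delta_2$. By (C1), $P$ is a lattice homomorphism preserving the bounds.

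Apply Lemma 5 to $fP$ and replace $f$ by $sf$. Then $fP$ factors through a projection. Both projections are surjective lattice homomorphisms and quotient maps. So there is a character $\theta$ of $K$ such that, on all of $D$,
$$fP(\alpha,\beta)=\theta(\alpha)\qquad\text{or}\qquad fP(\alpha,\beta)=1-\theta(\beta).$$
In the first case, $fr:X\to I_\theta$ is affine as in Step 3. In the second case put $h=1-fr$. Then (6), (7) and (4) give
$$h(c(x))=\min_{\varnothing\ne A\subset n}\max\Bigl(\theta(c(n\setminus A)),\ \max_{i\in A}h(x_i)\Bigr)=c^\theta(h(x_1),\dots,h(x_n)).$$
In either case we have a continuous affine map separating $a$ and $b$. ∎

*Proof of Theorem A.* A weighted cube $Q$ is a product of $T$-algebras. Its structure map $\xi_Q$ is the coordinatewise Sugeno integral, and by (5) it induces the given operations.

Let $i:X\to Q$ be the inclusion of a closed convex subset. The map $\xi_Q\circ Ti$ sends finitely supported capacities into $X$. By Lemma 1 it sends all of $TX$ into $X$. So $X$ is a subalgebra, with the structure map stated in (2) of the theorem.

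By Proposition 6 and compactness, every $T$-convex compactum is affinely homeomorphic to such a subset. Its operations therefore come from a $T$-algebra structure. By Lemma 1 this structure is unique, and a continuous map between algebras is a morphism exactly when it is affine. Together with Lemma 3, this proves both parts except for the bound on $|J|$.

The open sets $\{(x,y):h(x)\ne h(y)\}$, with $h$ as in Proposition 6, cover the complement of the diagonal in $X^2$. There is a subcover of size at most $\max(w(X),\aleph_0)$, which gives the bound.

Finally take $T=M$. Then $K=I$, and the characters are the nondecreasing surjections $\varphi:I\to I$. By [NR1, Theorem 3.1 and its proof], a biconvex compactum is an $M$-algebra whose two convex combinations are the binary operations $(1,\alpha)$ and $(\alpha,0)$. On $I_\varphi$ these operations are
$$\max(x,\min(\varphi(\alpha),y))\quad\text{and}\quad\min(x,\max(\varphi(\alpha),y)).$$
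They are exactly the combinations in Q1, so the embedding is biaffine. ∎

## 4. Proof of Theorem B

If $m\in T(3)$, then $T$ is ample, and $T(2)$ is a sublattice of the stated kind by Steps 2 and 4 above.

**Existence.** Given $D$, define $T_D(n)$ by (3). These sets are closed and contain the Dirac capacities. Also $m\in T_D(3)$ and $T_D(2)=D$.

Use the notation $c_A$ of Step 2. If $e=c[d_1,\dots,d_n]$, then (2) and (4) give
$$e_B=\bigvee_{\varnothing\ne A\subset n}\Bigl(c_A\wedge\bigwedge_{i\in A}(d_i)_B\Bigr)\quad\text{in }L\times L^{\rm op}.$$
So the sets $T_D(n)$ are closed under composition.

For a compactum $X$, put $FX=\{M_Lx(c):n\ge1,\ c\in T_D(n),\ x\in X^n\}$, and let $T_DX$ be its closure in $M_LX$. For finite $X$ this agrees with (3). By compactness, $T_D$ is a subfunctor that preserves surjections.

In the algebra $M_LX$, the set $FX$ is closed under the operations from the sets $T_D(n)$. These operations are continuous by Lemma 3, so $T_DX$ is closed under them too. This says that $\mu$ maps $F(T_DX)$ into $T_DX$. By density, $\mu(T_DT_DX)\subset T_DX$. Thus $T_D$ is a submonad.

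**Uniqueness and generation.** Suppose $m\in T(3)$ and $T(2)=D$. Let $H(n)$ consist of the $n$-ary composites of projections, $m$ and members of $D$. Then
$$H(n)\subset T(n)\subset T_D(n).$$
Fix $c\in T_D(n)$. We show by induction on $k$ that, for any $k$ nonempty proper subsets of $n$, some member of $H(n)$ agrees with $c$ on all of them.

First consider two sets $A,B$, possibly equal. There are $i,j$ such that each of $A,B$ contains exactly one of $i,j$. Indeed, if the sets are comparable, take $i$ in the smaller and $j$ outside the larger. Otherwise take $i\in A\setminus B$ and $j\in B\setminus A$. The capacity $m[\delta_j,\delta_i,c]$ then agrees with $c$ on $A$ and $B$.

Apply (6) and (7) in the $T_D$-algebra $T_D(n)$, with $\tau=m$, $a=\delta_i$ and $b=\delta_j$. They express
$$m[\delta_j,\delta_i,c]=r(c[\delta_1,\dots,\delta_n])$$
through $m$ and binary operations. So this capacity lies in $H(n)$.

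For $k\ge3$ sets $A_1,\dots,A_k$, choose $h_1,h_2,h_3\in H(n)$ such that $h_l$ agrees with $c$ on all these sets except possibly $A_l$. Then $m[h_1,h_2,h_3]$ agrees with $c$ on all of them.

Hence $c\in H(n)$, and $H(n)=T(n)=T_D(n)$. By Lemma 1, $T=T_D$. ∎

## 5. Proof of Theorem C

**(1)** By Theorem A, it suffices to separate any two points $x<y$ of any $I_\theta$ by a continuous affine map to the unweighted interval.

The set $\theta(K)$ is compact and countable. So it misses some interval $[p,q]$ with $x<p<q<y$. Put
$$a=\max\{k\in K:\theta(k)\le p\},\qquad b=\min\{k\in K:\theta(k)\ge q\}.$$
Then $a<b$, and $K$ has no points strictly between $a$ and $b$. Choose a continuous nondecreasing $g:I\to[a,b]$ equal to $a$ on $[0,p]$ and to $b$ on $[q,1]$. Then $g(\theta(k))=m(a,k,b)$ for all $k\in K$.

Both $g$ and $m(a,\cdot,b)$ are lattice homomorphisms, and the latter fixes $[a,b]$ pointwise. Therefore
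$$g(c^\theta(z))=m\bigl(a,\hat c(g(z_1),\dots,g(z_n)),b\bigr)=\hat c(g(z_1),\dots,g(z_n)).$$
The last equality holds because $\hat c$ is monotone and idempotent. So $g$ is affine, and $g(x)\ne g(y)$.

**(2)** There are at most $2^{\aleph_0}$ characters of $K$. By Theorem A, the product of all the $I_\theta$ is a cogenerator of topological weight at most $2^{\aleph_0}$.

Suppose some cogenerator has smaller weight. It embeds in $\prod_{j\in J}I_{\theta_j}$ with $|J|<2^{\aleph_0}$. Hence every weighted interval has a nonconstant continuous affine map to some $I_{\theta_j}$.

The uncountable compact set $K$ contains continuum many pairwise disjoint Cantor sets. For each such set $C$, let $\varphi_C$ be the distribution function of an atomless probability measure on $C$. It restricts to a character of $K$, and $\varphi_C(C)=I$. It is locally constant outside $C$, so it takes only finitely many values on each of the other Cantor sets.

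For each $C$, choose a continuous affine map $g:I_{\varphi_C}\to I_{\theta_j}$ and points $x<y$ with $g(x)\ne g(y)$. Applying $g$ to $d(y,x)$, for $d\in T(2)$, gives
$$g\bigl(m(x,\varphi_C(\pi_1d),y)\bigr)=m\bigl(g(x),\theta_j(\pi_ld),g(y)\bigr).$$
Here $l=1$ if $g(x)<g(y)$, and $l=2$ otherwise. Choose rationals $p<q$ between $g(x)$ and $g(y)$, and put
$$G_C(t)=m\bigl(p,g(m(x,t,y)),q\bigr).$$
Then $G_C(I)=[p,q]$, and
$$G_C(\varphi_C(\pi_1d))=m(p,\theta_j(\pi_ld),q)\qquad(d\in T(2)).$$

There are fewer than $2^{\aleph_0}$ tuples $(j,l,p,q)$, so two different Cantor sets $C,C'$ have the same tuple. Then $G_C\varphi_C=G_{C'}\varphi_{C'}$ on $K$. On $C$, the left side takes every value in $[p,q]$, while the right side takes finitely many values. This is a contradiction. ∎

## 6. Proof of Theorem D

We recall the following facts from [NR2, R2]. The space $U_*X=M_\cup X$ consists of the upper semicontinuous functions $c:X\to I$ with maximum $1$. The finitely supported ones, $\bigvee_i\alpha_i\delta_{x_i}$, are dense, and
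$$\mu\Bigl(\bigvee_i\alpha_i\delta_{c_i}\Bigr)=\bigvee_i\alpha_i*c_i.$$
An algebra $(X,\xi)$ has jointly continuous operations $x\oplus\alpha y=\xi(\delta_x\vee\alpha\delta_y)$. The algebra morphisms are exactly the continuous maps preserving these operations, which we again call affine. A compact max-$*$ convex subset of a cube is an algebra, with its coordinatewise operations.

The two-valued possibility capacities form the hyperspace submonad. Hence $x\vee y:=x\oplus1y$ makes $X$ a compact Lawson semilattice [W]. By Lawson's theorem [La], continuous join homomorphisms $X\to I$ separate points.

### 6.1. The representation in powers of $W$

Let $a\ne b$ be points of an algebra $X$. Interchanging them if necessary, assume $a\vee b\ne b$. Choose a continuous join homomorphism separating $b$ from $a\vee b$, and compose it with a suitable continuous nondecreasing map. This gives a continuous join homomorphism $g:X\to I$ that equals $0$ near $b$ and $1$ near $a\vee b$.

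Define
$$w_x(t)=g(b\oplus tx)\qquad(x\in X,\ t\in I).$$
The algebra laws give $b\oplus0x=b=b\oplus tb$, and
$$(b\oplus sx)\vee(b\oplus tx)=b\oplus\max(s,t)x,$$
$$b\oplus t(x\oplus\alpha y)=(b\oplus tx)\vee(b\oplus(\alpha*t)y).$$
Thus $w_x\in W$, and
$$w_{x\oplus\alpha y}(t)=\max(w_x(t),w_y(\alpha*t)).\tag{8}$$
By compactness, $x\mapsto w_x$ is continuous for the uniform metric. Also by compactness, there is $\varepsilon\in(0,1)$ such that
$$w_x(t)=0\ \text{ for all }x\in X,\ t\le\varepsilon;\qquad w_b=0;\qquad w_a(t)=1\ \text{ for some }t<1.\tag{9}$$
So continuous affine maps to $W$ separate points, and $X$ embeds as a compact convex subset of a power of $W$.

Conversely, let $Z\subset W^J$ be compact and convex. Its topology agrees with the one induced from $I^{J\times I}$. For $c\in U_*Z$, the hypograph $H_c=\{(z,s)\in Z\times I:s\le c(z)\}$ is closed and depends continuously on $c$ in the Vietoris topology (see [NR1, proof of Theorem 2.1]). Hence
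$$\xi(c)_j(t)=\max\{z_j(s*t):(z,s)\in H_c\}$$
defines a continuous map $U_*Z\to I^{J\times I}$.

For $c=\bigvee_i\alpha_i\delta_{z^i}$ we have $\xi(c)_j(t)=\max_iz^i_j(\alpha_i*t)$, so $\xi(c)\in Z$ by convexity. By density, $\xi$ takes all its values in $Z$. Clearly $\xi(\delta_z)=z$.

Next take $\mathcal C=\bigvee_i\alpha_i\delta_{c_i}$ with $c_i=\bigvee_k\beta_{ik}\delta_{z^{ik}}$. Both $\xi(\mu(\mathcal C))$ and $\xi(U_*\xi(\mathcal C))$ have coordinates
$$\max_{i,k}z^{ik}_j(\alpha_i*\beta_{ik}*t).$$
Such $\mathcal C$ are dense in $U_*U_*Z$. Thus $(Z,\xi)$ is an algebra inducing the given operations. This proves (1).

### 6.2. Archimedean t-norms and max-plus convexity

A continuous Archimedean t-norm is isomorphic, through an increasing homeomorphism of $I$, to multiplication or to the Łukasiewicz t-norm $\max(\alpha+\beta-1,0)$ [KMP]. Such a homeomorphism transports both the monad and the convexity on cubes. So it suffices, in these two cases, to separate $a$ and $b$ by a continuous affine map to $I$.

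**Multiplication.** Put
$$F(x)=\max\Bigl(1,\ \sup_{0<t\le1}\frac{w_x(t)}t\Bigr).$$
By (9), the supremum may be restricted to $[\varepsilon,1]$. Hence $F$ is continuous, $1\le F\le1/\varepsilon$, and $F(b)=1<F(a)$. For $\alpha>0$, formula (8) gives
$$F(x\oplus\alpha y)=\max\Bigl(F(x),\ \alpha\sup_{0<s\le\alpha}\frac{w_y(s)}s\Bigr).$$
For $s>\alpha$ we have $\alpha w_y(s)/s\le1\le F(x)$. Also $\alpha\le F(x)$. Therefore
$$F(x\oplus\alpha y)=\max(F(x),\alpha F(y)).\tag{10}$$
This also holds for $\alpha=0$. So $\varepsilon F:X\to I$ is the required map.

**The Łukasiewicz t-norm.** Put
$$F(x)=\max_{t\in I}(w_x(t)-t).$$
This is a continuous map to $I$, and $F(b)=0<F(a)$ by (9). By (8),
$$F(x\oplus\alpha y)=\max\Bigl(F(x),\ \max_{t\in I}\bigl(w_y(\alpha*t)-t\bigr)\Bigr).$$
The terms with $t<1-\alpha$ are nonpositive. The remaining terms are $w_y(s)-s+\alpha-1$ with $0\le s\le\alpha$. For $s>\alpha$ this expression is negative. Since $F(x)\ge0$, we may therefore let $s$ range over all of $I$, and
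$$F(x\oplus\alpha y)=\max(F(x),F(y)+\alpha-1)=\max(F(x),\alpha*F(y)).$$
This proves the "if" part of (2).

**Proof of (4).** Radul [R3] proved that the possibility monad for multiplication is isomorphic to the idempotent probability measure monad. The isomorphism sends $c$ to the functional $\phi\mapsto\max_x(\phi(x)+\ln c(x))$. Compact max-plus convex subsets of $\mathbb R^J$ are algebras under the idempotent barycentre map [Z, R3]. Under the isomorphism their operations are $x\oplus\alpha y=\max(x,\ln\alpha+y)$.

Given any algebra, the maps $\ln F$ constructed for multiplication are real-valued and continuous, and they separate points. By (10),
$$\ln F(x\oplus\alpha y)=\max(\ln F(x),\ \ln\alpha+\ln F(y)).$$
Their diagonal product is therefore an algebra isomorphism onto a compact max-plus convex subset of a power of $\mathbb R$.

### 6.3. Non-Archimedean t-norms

Suppose $e*e=e$ with $0<e<1$. Since $*$ is continuous, $e*t=\min(e,t)$ for all $t$ [KMP]. Define $u,v\in W$ by
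$$u(t)=\max(t-e,0),\qquad v(t)=\min(t/e,1),$$
and put
$$z_{\alpha,\beta}(t)=\max(u(\alpha*t),v(\beta*t)),\qquad Z=\{z_{\alpha,\beta}:\alpha,\beta\in I\}.$$
The set $Z\subset W$ is a continuous image of $I^2$. It is convex, because
$$z_{\alpha,\beta}\oplus\gamma z_{\alpha',\beta'}=z_{\max(\alpha,\gamma*\alpha'),\,\max(\beta,\gamma*\beta')}.$$
By part (1), $Z$ is a metrizable algebra. It is generated by $u$, $v$ and the zero function $\mathbf 0$. These satisfy
$$\mathbf 0\le u\le v,\qquad\mathbf 0\oplus eu=\mathbf 0,\qquad\mathbf 0\oplus ev=v.$$

Let $h:Z\to I$ preserve joins and satisfy
$$h(x\oplus ey)=\max(h(x),\min(e',h(y)))$$
for some fixed $e'\in I$. Then
$$h(\mathbf 0)\le h(u),\qquad\min(e',h(u))\le h(\mathbf 0),\qquad h(u)\le h(v)\le\max(h(\mathbf 0),e').$$
If $h(u)>h(\mathbf 0)$, the second relation gives $e'\le h(\mathbf 0)$. The third then gives $h(u)\le h(\mathbf 0)$, a contradiction. Thus $h(u)=h(\mathbf 0)$, although $u\ne\mathbf 0$.

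Taking $e'=e$ shows that $Z$ embeds in no max-$*$ cube, which completes (2). For $*=\min$, taking $e'=\theta(e)$ shows that no affine map to a weighted interval $I_\theta$ separates $u$ from $\mathbf 0$. This proves (3). ∎
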